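\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand\AB{A_{[B]}}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\ft{\mathfrak t}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\eps{\varepsilon}
\newcommand\ov{\overline}
\DeclareMathOperator\dom{dom}
\DeclareMathOperator\ran{ran}
\DeclareMathOperator\diag{diag}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title[Spectral enclosures via a trace inequality]{Spectral enclosures for
non-self-adjoint extensions via an abstract trace inequality}
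\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Behrndt, Langer, Lotoreichik and Rohleder on
m-sectoriality and parabola-type spectral enclosures for extensions $\AB$ of a symmetric
operator that are defined through a quasi boundary triple with decaying Weyl function $M$.
The Cauchy--Schwarz inequality for a form attached to the triple yields a trace inequality
with constant $\|M(\lambda)\|$. It also shows that $\|BM(\lambda)\|\to0$ as
$\lambda\to-\infty$, even for unbounded $B$, so that a point in the resolvent set is found
with a Neumann series. The enclosures are obtained with the original constants, and
m-sectoriality is shown without any assumption on the numerical range of $B$.
\\[1ex]
\textit{Mathematics Subject Classification:} 47A10; 47A12, 47B25, 35J25.
\end{abstract}

\maketitle

\section*{Contents}

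\noindent
\begin{tabular}{rlr}
1. & Introduction & \pageref{sec:intro} \\
2. & Quasi boundary triples and a trace inequality & \pageref{sec:form} \\
3. & Sectoriality and enclosures for decaying Weyl functions & \pageref{sec:main} \\
4. & Sectors and resolvents without decay assumptions & \pageref{sec:nodecay}
\end{tabular}

\section{Introduction}\label{sec:intro}

\noindent
Robin conditions, $\delta$-interactions and vertex couplings with complex coefficients
lead to non-self-adjoint extensions of symmetric operators. Boundary triples and their Weyl
functions describe such extensions in a uniform way (see, e.g.\ \cite{BHS20,DM91}), and the
quasi boundary triples of \cite{BL07} adapt this description to elliptic problems.
A triple of this kind consists of a Hilbert space $\cG$ and two boundary maps
$\Gamma_0,\Gamma_1$ on the domain of an operator $T$. In the model case $T$ is the negative
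Laplacian on $H^2(\Omega)$, the maps $\Gamma_0$ and $\Gamma_1$ are the Neumann and Dirichlet
traces, and the Weyl function $M$ is the Neumann-to-Dirichlet map. Each operator $B$ in
$\cG$ determines an abstract Robin realization
\begin{equation}\label{AB}
  \AB f=Tf,\qquad
  \dom\AB=\bigl\{f\in\dom T:\Gamma_1f\in\dom B,\;\Gamma_0f=B\Gamma_1f\bigr\}.
\end{equation}

The subject of this note is the main enclosure theorem of Behrndt, Langer, Lotoreichik and
Rohleder \cite[Theorem~5.6]{BLLR18}. It states that, if $\|M(\lambda)\|$ decays like a power
as $\lambda\to-\infty$, then for a class of possibly unbounded $B$ the operator $\AB$ is
m-sectorial, and that its numerical range lies in an explicit parabola-type region
when $\Im B$ is bounded. The original proof assembles several results. A sector estimate
\cite[Theorem~3.1]{BLLR18} is combined with monotonicity of $M$ and with a comparison of the
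lower bounds of two self-adjoint extensions \cite[Proposition~2.7]{BLLR18}, which rests on
Krein's formula. A point in $\rho(\AB)$ comes from a general resolvent criterion
\cite[Theorem~4.1]{BLLR18}, whose hypothesis $1\in\rho(B\ov{M(\lambda)})$ is verified through
the numerical range of $\ov{M(\lambda)}^{1/2}B\ov{M(\lambda)}^{1/2}$ in
\cite[Corollary~4.5]{BLLR18}. The resolvent criterion was later extended to adjoint pairs
in \cite{ABHS25,B23}; we are not aware of another proof of the enclosure theorem in its
full generality.

None of these results is needed here. We work with the form
$\ft(f,g)=(Tf,g)+(\Gamma_0f,\Gamma_1g)$, which in the model case is the Dirichlet integral.
Completing a square shows that $\ft-\lambda$ is non-negative for suitable $\lambda$, and
the Cauchy--Schwarz inequality then gives
\[
  \|\Gamma_1f\|^2\le\bigl\|\ov{M(\lambda)}\bigr\|\,(\ft-\lambda)[f]
  \qquad\text{and}\qquad
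  \|B\Gamma_1f\|^2\le c^2(\ft-\lambda)[f]
\]
for all sufficiently negative $\lambda$, with $c$ independent of $\lambda$. The first
estimate contains all the parabolas. The product of the two gives sectoriality. The second,
applied to solutions of $Tf=\lambda f$, gives
$\|B\ov{M(\lambda)}\|\le c\|\ov{M(\lambda)}\|^{1/2}\to0$. Hence the Neumann series argument,
familiar for bounded $B$ (cf.\ \cite[Theorem~5.8]{BLLR18} and \cite{ABHS25}), covers the
unbounded case too.

Several ingredients have a history. Forms that satisfy an abstract first Green identity are
central to the theory of boundary pairs \cite{A00,AH13,BHS20,P16}, where a closed form and a
bounded trace are part of the data; here $\ft$ is built from the triple and never has to be
closed. Lemma~\ref{le:pos} is related to the description of the Friedrichs extension by
the behaviour of the Weyl function at $-\infty$ in \cite{DM91}, and Lemma~\ref{le:trace}
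combines Dirichlet's principle with a range inclusion argument of the type in \cite{D66}.
For Robin Laplacians on domains and graphs, parabolas were derived from trace inequalities
in \cite{BKL19,KL20}. The use of the closed graph theorem for $B\ov{M(\lambda)}^{1/2}$ and
the parameter choices at the end of the main proof are taken from \cite{BLLR18}.

The note is organized as follows. Section~\ref{sec:form} contains the definitions and the
two lemmas, and in Section~\ref{sec:main} the enclosure theorem is proved, under weaker
assumptions than in \cite{BLLR18}. Section~\ref{sec:nodecay} is not used in that proof.
There we recover the sector estimate and the resolvent criterion, which are of interest
in their own right, and show by an example that the former needs a sign restriction.
Results in \cite{BLLR18} are numbered as in the arXiv version.

We close with notation. Inner products are linear in the first entry, and
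$\ft[f]:=\ft(f,f)$. The numerical range of an operator $A$ is
$W(A)=\{(Af,f):f\in\dom A,\,\|f\|=1\}$. We call $A$ \emph{m-sectorial} if $W(A)$ lies in a
sector $\{z:\Re z\ge\eta,\,|\Im z|\le\kappa(\Re z-\eta)\}$ with $\eta\in\RR$, $\kappa>0$,
and some point outside this sector belongs to $\rho(A)$. Apart from basic Hilbert space
theory we use only the standard fact that $\sigma(A)\subset\ov{W(A)}$ for every
m-sectorial $A$; see \cite[Theorem~V.3.2]{K95}.

\section{Quasi boundary triples and a trace inequality}\label{sec:form}

\noindent
Throughout, $S$ is a closed symmetric operator with dense domain in a Hilbert space $\cH$,
and $T$ is an operator with $\ov T=S^*$. The following notion is due to \cite{BL07}.

\begin{definition}
A Hilbert space $\cG$ and linear maps $\Gamma_0,\Gamma_1:\dom T\to\cG$ form a
\emph{quasi boundary triple} for $T\subset S^*$ if $(\Gamma_0,\Gamma_1)^\top$ has dense
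range in $\cG\times\cG$, the operator $A_0:=T\upharpoonright\ker\Gamma_0$ is self-adjoint, and
\begin{equation}\label{green}
  (Tf,g)-(f,Tg)=(\Gamma_1f,\Gamma_0g)-(\Gamma_0f,\Gamma_1g),\qquad f,g\in\dom T.
\end{equation}
\end{definition}

We fix such a triple and put $A_1:=T\upharpoonright\ker\Gamma_1$. For $\lambda\in\rho(A_0)$
and $\varphi=\Gamma_0f$, the vector $\gamma(\lambda)\varphi:=f-(A_0-\lambda)^{-1}(T-\lambda)f$
is the only $u\in\ker(T-\lambda)$ with $\Gamma_0u=\varphi$. This defines the
\emph{$\gamma$-field} $\gamma$ and the \emph{Weyl function}
$M(\lambda):=\Gamma_1\gamma(\lambda)$; their values have the dense domain $\ran\Gamma_0$.
When $M(\lambda)$ is bounded we write $m(\lambda):=\|\ov{M(\lambda)}\|$, and when $A_0$ is
bounded from below we write $\sigma_0:=\min\sigma(A_0)$.

For $\lambda\in\RR$ consider the form
\[
  \ft_\lambda(f,g):=\bigl((T-\lambda)f,g\bigr)+(\Gamma_0f,\Gamma_1g),\qquad f,g\in\dom T.
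\]
Identity \eqref{green} says precisely that $\ft_\lambda$ is Hermitian. On $\dom A_j$,
$j=0,1$, it is the form of $A_j-\lambda$. For $\lambda\in\rho(A_0)\cap\RR$,
$\varphi\in\ran\Gamma_0$ and $f\in\dom T$ the definition gives
\begin{equation}\label{repro}
  \ft_\lambda\bigl(\gamma(\lambda)\varphi,f\bigr)=(\varphi,\Gamma_1f),\qquad
  \ft_\lambda\bigl[\gamma(\lambda)\varphi\bigr]=\bigl(\varphi,M(\lambda)\varphi\bigr).
\end{equation}
The first lemma shows that a lower bound of $A_0$ passes from $\ker\Gamma_0$ to all of
$\dom T$ if $M$ decays.

\begin{lemma}\label{le:pos}
Assume that $A_0$ is bounded from below and that $(\varphi,M(\lambda)\varphi)\to0$ as
$\lambda\to-\infty$ for each $\varphi\in\ran\Gamma_0$. Then $\ft_\eta\ge0$ for all
$\eta\le\sigma_0$.
\end{lemma}

\begin{proof}
Let $f\in\dom T$ and $\lambda<\eta$, and set $\varphi=\Gamma_0f$, $h=(T-\eta)f$ and
$u=\gamma(\lambda)\varphi$. Then
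\[
  \ft_\eta(f,u)=(h,u)+\bigl(\varphi,M(\lambda)\varphi\bigr),\qquad
  \ft_\eta[u]=-(\eta-\lambda)\|u\|^2+\bigl(\varphi,M(\lambda)\varphi\bigr).
\]
Since $f-u\in\dom A_0$, we obtain
\begin{align*}
  0\le\ft_\eta[f-u]
  &=\ft_\eta[f]-2\Re(h,u)-(\eta-\lambda)\|u\|^2-\bigl(\varphi,M(\lambda)\varphi\bigr)\\
  &\le\ft_\eta[f]+\frac{\|h\|^2}{\eta-\lambda}-\bigl(\varphi,M(\lambda)\varphi\bigr).
\end{align*}
Now let $\lambda\to-\infty$.
\end{proof}

The second lemma is the trace inequality, in a factorized form.

\begin{lemma}\label{le:trace}
Let $\lambda\in\rho(A_0)\cap\RR$ be such that $\ft_\lambda\ge0$ and $M(\lambda)$ is bounded.
Then $\ov{M(\lambda)}\ge0$, and for every $f\in\dom T$ there is $w\in\cG$ with
\begin{equation}\label{factor}
  \Gamma_1f=\ov{M(\lambda)}^{1/2}w\qquad\text{and}\qquad\|w\|^2\le\ft_\lambda[f].
\end{equation}
In particular,
\begin{equation}\label{trace}
  \|\Gamma_1f\|^2\le m(\lambda)\,\ft_\lambda[f],\qquad f\in\dom T.
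\end{equation}
\end{lemma}

\begin{proof}
By \eqref{repro} we have $\ov{M(\lambda)}\ge0$; let $R$ be its square root. The
Cauchy--Schwarz inequality for $\ft_\lambda$ and \eqref{repro} yield
\[
  |(\varphi,\Gamma_1f)|\le\|R\varphi\|\,\ft_\lambda[f]^{1/2},\qquad\varphi\in\ran\Gamma_0.
\]
Thus $R\varphi\mapsto(\varphi,\Gamma_1f)$ is a well-defined functional of norm at most
$\ft_\lambda[f]^{1/2}$. By the Riesz theorem there is $w$ with $\|w\|^2\le\ft_\lambda[f]$ and
$(\varphi,\Gamma_1f)=(R\varphi,w)$ for all $\varphi$ in the dense set $\ran\Gamma_0$.
Hence $\Gamma_1f=Rw$.
\end{proof}

\section{Sectoriality and enclosures for decaying Weyl functions}\label{sec:main}

\noindent
We can now prove the main result. It contains \cite[Theorem~5.6]{BLLR18}; the
hypotheses are compared in Remark~\ref{re:compare}.

\begin{theorem}\label{th:main}
Assume that $A_0$ is bounded from below, that the values of $M$ are bounded operators, and
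that $m(\lambda)\to0$ as $\lambda\to-\infty$. Let $B$ be a closable operator in $\cG$ such that
\begin{enumerate}
\item[(i)] $\ran\ov{M(\lambda)}^{1/2}\subset\dom B$ for all $\lambda<\sigma_0$;
\item[(ii)] $B\bigl(\ran\ov{M(\lambda)}\bigr)\subset\ran\Gamma_0$ for all $\lambda<\sigma_0$;
\item[(iii)] $A_1$ is self-adjoint, or $B(\ran\Gamma_1)\subset\ran\Gamma_0$.
\end{enumerate}
Then the operator $\AB$ in \eqref{AB} is m-sectorial, and $\sigma(\AB)\subset\ov{W(\AB)}$.

Suppose, moreover, that for some $\beta\in(0,1]$, $C>0$ and $\mu\le\sigma_0$,
\begin{equation}\label{decay}
  m(\lambda)\le C(\mu-\lambda)^{-\beta},\qquad\lambda<\mu,
\end{equation}
and that for some $a\ge0$ and $b\in\RR$,
\begin{equation}\label{ab}
  \Re(B\psi,\psi)\le b\|\psi\|^2,\qquad|\Im(B\psi,\psi)|\le a\|\psi\|^2,\qquad\psi\in\dom B.
\end{equation}
Then every $z\in W(\AB)$ satisfies the following estimates.
\begin{enumerate}
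\item[(a)] If $b>0$, then $\Re z\ge\mu-(Cb)^{1/\beta}$ and, for each $\xi<\mu-(Cb)^{1/\beta}$,
\[
  |\Im z|\le\frac{2Ca}{1-Cb(\mu-\xi)^{-\beta}}\,(\Re z-\xi)^{1-\beta}.
\]
\item[(b)] If $b=0$, then $\Re z\ge\mu$ and, with the convention $0^0=1$,
\[
  |\Im z|\le K'_\beta(\Re z-\mu)^{1-\beta},\qquad
  K'_\beta:=\frac{Ca}{\beta^\beta(1-\beta)^{1-\beta}}\in[Ca,2Ca].
\]
\item[(c)] If $b<0$, then $\Re z\ge\mu$ and
\[
  |\Im z|\le\frac{2Ca(\Re z-\mu)}{(\Re z-\mu)^\beta-Cb}\,.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{le:pos}, Lemma~\ref{le:trace} applies at every $\lambda<\sigma_0$.
If $z=(\AB f,f)$ with $f\in\dom\AB$ and $\|f\|=1$, then the boundary condition gives
\begin{equation}\label{z}
  z-\lambda=\ft_\lambda[f]-(B\Gamma_1f,\Gamma_1f),\qquad\lambda\in\RR.
\end{equation}

\textit{Step 1. The boundary term is small.}
For $\lambda<\sigma_0$ the operators $B\ov{M(\lambda)}^{1/2}$ and $B\ov{M(\lambda)}$ are
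closable and, by (i), everywhere defined; hence they are bounded. Fix $\eta<\sigma_0$ and set
\[
  c:=\bigl\|B\ov{M(\eta)}^{1/2}\bigr\|,\qquad\eps(\lambda):=c\,m(\lambda)^{1/2}.
\]
Let $\lambda\le\eta$ and $f\in\dom T$. From \eqref{factor} at the point $\eta$ we get
$\Gamma_1f\in\dom B$ and
\[
  \|B\Gamma_1f\|^2\le c^2\,\ft_\eta[f]\le c^2\,\ft_\lambda[f].
\]
Multiplying this by \eqref{trace} gives the first of the two estimates
\begin{equation}\label{small}
  |(B\Gamma_1f,\Gamma_1f)|\le\eps(\lambda)\,\ft_\lambda[f],\qquad
  \bigl\|B\ov{M(\lambda)}\bigr\|\le\eps(\lambda).
\end{equation}
For the second take $f=\gamma(\lambda)\varphi$ instead; then
$\|BM(\lambda)\varphi\|^2\le c^2(\varphi,M(\lambda)\varphi)$ for all $\varphi$ in the
dense set $\ran\Gamma_0$.

\smallskip
\textit{Step 2. The operator $\AB$ is m-sectorial.}
Choose $\lambda_1\le\eta$ such that $\eps(\lambda)\le\frac12$ for all $\lambda\le\lambda_1$.
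By \eqref{z} and \eqref{small},
\[
  |\Im z|\le\tfrac12\ft_{\lambda_1}[f]\le\Re z-\lambda_1,
\]
so $W(\AB)$ lies in a sector with vertex $\lambda_1$. Fix $\lambda<\lambda_1$. Then
$\|(\AB-\lambda)f\|\ge(\lambda_1-\lambda)\|f\|$ on $\dom\AB$, and $\lambda\in\rho(\AB)$ will
follow once $\AB-\lambda$ is shown to be onto.

Let $h\in\cH$. If $A_1$ is self-adjoint, then $A_1\ge\sigma_0$ by Lemma~\ref{le:pos}, and
we put $g=(A_1-\lambda)^{-1}h$; otherwise we put $g=(A_0-\lambda)^{-1}h$. In both cases
$B\Gamma_1g-\Gamma_0g\in\ran\Gamma_0$, in the second one by (iii). Since
$\|B\ov{M(\lambda)}\|\le\frac12$, the equation
\[
  \varphi=B\Gamma_1g-\Gamma_0g+B\ov{M(\lambda)}\varphi
\]
has a solution $\varphi\in\cG$, and its right-hand side belongs to $\ran\Gamma_0$ by (ii).
We may therefore form $f=g+\gamma(\lambda)\varphi$. The equation says that
$\Gamma_0f=B\Gamma_1f$, and $(T-\lambda)f=h$. Thus $\AB$ is m-sectorial, and consequently
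$\sigma(\AB)\subset\ov{W(\AB)}$.

\smallskip
\textit{Step 3. The enclosures.}
With $z$ and $f$ as in \eqref{z}, put $x=\Re z-\mu$ and $s=\|\Gamma_1f\|^2$, and let $r>0$.
By \eqref{z} and \eqref{ab} we have $|\Im z|\le as$ and $\ft_{\mu-r}[f]\le x+r+bs$.
Hence \eqref{trace} and \eqref{decay} give $(r^\beta-Cb)s\le C(x+r)$. It follows that
\begin{equation}\label{master}
  x+r\ge0\quad\text{and}\quad|\Im z|\le\frac{Ca(x+r)}{r^\beta-Cb}
  \qquad\text{for all}\;\;r>r_0:=\bigl(C\max\{b,0\}\bigr)^{1/\beta}.
\end{equation}
The first inequality shows $x\ge-r_0$, which is the claimed bound for $\Re z$ in all three
cases. It remains to choose $r$ in the second.

(a) Put $y=\Re z-\xi>0$ and $r=\mu-\xi+y$. Then $x+r=2y$, and since $r\ge y$ and
$r\ge\mu-\xi>r_0$, we have $r^\beta-Cb\ge y^\beta\bigl(1-Cb(\mu-\xi)^{-\beta}\bigr)$.

(b) If $\beta=1$, let $r\to\infty$. If $\beta<1$, take $r=\beta x/(1-\beta)$ for $x>0$, and
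let $r\to0$ for $x=0$. The bounds $1\le\beta^{-\beta}(1-\beta)^{-(1-\beta)}\le2$ hold because
both factors are at least $1$ and by the weighted arithmetic--geometric mean inequality.

(c) Take $r=x$ for $x>0$, and let $r\to0$ for $x=0$.
\end{proof}

\begin{remark}\label{re:compare}
In \cite[Theorem~5.6]{BLLR18} m-sectoriality is proved under (i), (ii), self-adjointness
of $A_1$, and four further hypotheses: $A_1$ is bounded from below,
$\ran\Gamma_1\subset\dom B$, the rate \eqref{decay} holds, and
$\Re(B\psi,\psi)\le b\|\psi\|^2$ on $\dom B$. The first two of these are automatic by
Lemmas~\ref{le:pos} and \ref{le:trace}, and the last two were not used in Steps~1 and~2.
For the enclosures it is assumed there that $\dom B\subset\dom B^*$ and that
$\Im B=\frac1{2i}(B-B^*)$ is bounded. Then \eqref{ab} holds with $a=\|\ov{\Im B}\|$, and
(a)--(c) are exactly the enclosures of \cite{BLLR18}.
\end{remark}

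\begin{remark}
If \eqref{decay} holds but \eqref{ab} does not, a wider parabola-type enclosure survives.
Indeed, \eqref{z} and \eqref{small} give $|\Im z|\le2\eps(\lambda)(\Re z-\lambda)$ for
$\lambda\le\lambda_1$. With $\lambda=2\mu-\Re z$ this becomes
\[
  |\Im z|\le4c\sqrt C\,(\Re z-\mu)^{1-\beta/2}
\]
for all $z\in W(\AB)$ with sufficiently large real part.
\end{remark}

\section{Sectors and resolvents without decay assumptions}\label{sec:nodecay}

\noindent
In this section we return to the two general theorems on which the original proof was
based. For $b\ge0$ the sector estimate \cite[Theorem~3.1]{BLLR18} is a direct consequence of
Lemma~\ref{le:trace}.

\begin{proposition}\label{pr:sector}
Let $A_1$ be self-adjoint and bounded from below, and let $\eta<\min\sigma(A_1)$ be a point
of $\rho(A_0)$ at which $M(\eta)$ is bounded and non-negative. Put $R=\ov{M(\eta)}^{1/2}$.
Let $B$ be closable with $\ran R\subset\dom B$ and $\Re(B\psi,\psi)\le b\|\psi\|^2$ on
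$\dom B$, where $b\ge0$ and $b\,m(\eta)<1$. Then every $z\in W(\AB)$ satisfies
\begin{equation}\label{sector}
  \Re z\ge\eta,\qquad|\Im z|\le\frac{\|\Im(RBR)\|}{1-b\,m(\eta)}\,(\Re z-\eta).
\end{equation}
\end{proposition}

\begin{proof}
As $\eta\in\rho(A_1)$, each $f\in\dom T$ can be written as $f_1+\gamma(\eta)\varphi$ with
$f_1\in\dom A_1$. By \eqref{repro},
$\ft_\eta[f]=((A_1-\eta)f_1,f_1)+(\varphi,M(\eta)\varphi)\ge0$, so Lemma~\ref{le:trace}
applies. The operator $RBR$ is bounded by the closed graph theorem, and \eqref{z} reads
$z-\eta=\ft_\eta[f]-(RBRw,w)$ with $\|w\|^2\le\ft_\eta[f]$. Hence
$\Re z-\eta\ge(1-b\,m(\eta))\|w\|^2$ and $|\Im z|\le\|\Im(RBR)\|\,\|w\|^2$.
\end{proof}

A negative $b$ can always be replaced by $0$. In \cite[Theorem~3.1]{BLLR18} the estimate
\eqref{sector} is also stated with negative $b$, but the inequality
$b\|Rw\|^2\le b\|R\|^2\|w\|^2$ behind it requires $b\ge0$. The next example shows that the
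restriction is necessary.

\begin{example}
In $L^2(0,\infty)^2$ let $T(f_1,f_2)=(-f_1'',-f_2''+3f_2)$ on $H^2(0,\infty)^2$, with
$\cG=\CC^2$, $\Gamma_0f=-f'(0)$ and $\Gamma_1f=f(0)$. Then $A_0$ and $A_1$ are non-negative
self-adjoint operators and $M(-1)=\diag(1,\frac12)$. For $B=\diag(-1,-1+i)$, $b=-1$ and
$\eta=-1$ the slope in \eqref{sector} would be $\frac14$. However, the functions
$g_n(t)=\bigl(0,e^{-2t}+(3-i)te^{-nt}\bigr)$ belong to $\dom\AB$ and converge to
$(0,e^{-2t})$ in $H^1$, so that
\[
  \bigl((\AB+1)g_n,g_n\bigr)=\|g_n'\|^2+4\|g_n\|^2+1-i\to3-i.
\]
The limit has slope $\frac13$ in absolute value. The proof of
\cite[Theorem~5.6\,(c)]{BLLR18} invokes \eqref{sector} with $b<0$; Step~3 above shows that
the enclosure asserted there is nevertheless correct.
\end{example}

Finally we prove the resolvent criterion \cite[Theorem~4.1]{BLLR18}, in which $M$ may
be unbounded. The idea is that of the original proof, but injectivity, surjectivity and
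Krein's formula are read off from a single equation. We first note three consequences of
\eqref{green}, valid for $\lambda\in\rho(A_0)$. One has $M(\lambda)\subset M(\ov\lambda)^*$,
so $M(\lambda)$ is closable. Next,
$(h,\gamma(\ov\lambda)\varphi)=(\Gamma_1(A_0-\lambda)^{-1}h,\varphi)$, so
$\gamma(\ov\lambda)^*=\Gamma_1(A_0-\lambda)^{-1}$ is everywhere defined, and the values of
$\gamma$ and their adjoints are bounded. Lastly, $S=T^*\subset A_0$, and \eqref{green} then
shows that $\Gamma_1$ also vanishes on $\dom S$; thus $S\subset\AB$.

\begin{proposition}\label{pr:krein}
Let $B$ be closable and let $\lambda_0\in\rho(A_0)$. Suppose that
\begin{enumerate}
\item[(i)] $1\in\rho\bigl(B\ov{M(\lambda_0)}\bigr)$;
\item[(ii)] $B\bigl(\ran\ov{M(\lambda_0)}\cap\dom B\bigr)\subset\ran\Gamma_0$;
\item[(iii)] $\ran\Gamma_1\subset\dom B$;
\item[(iv)] $B(\ran\Gamma_1)\subset\ran\Gamma_0$ or $\lambda_0\in\rho(A_1)$.
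\end{enumerate}
Then $\AB$ is closed, $\lambda_0\in\rho(\AB)$, and for all $\lambda\in\rho(\AB)\cap\rho(A_0)$,
\begin{equation}\label{krein}
  (\AB-\lambda)^{-1}=(A_0-\lambda)^{-1}
  +\gamma(\lambda)\bigl(I-BM(\lambda)\bigr)^{-1}B\gamma(\ov\lambda)^*.
\end{equation}
If an operator $B'\subset B^*$ satisfies {\rm(i)--(iv)} at $\ov{\lambda_0}$, then
$A_{[B']}=\AB^*$.
\end{proposition}

\begin{proof}
For $\lambda\in\rho(A_0)$ the solutions of $(T-\lambda)f=h$ are the vectors
$f=(A_0-\lambda)^{-1}h+\gamma(\lambda)\varphi$ with $\varphi=\Gamma_0f\in\ran\Gamma_0$.
By (iii), such an $f$ lies in $\dom\AB$ if and only if
\begin{equation}\label{bc}
  \bigl(I-BM(\lambda)\bigr)\varphi=B\gamma(\ov\lambda)^*h.
\end{equation}
So $\AB-\lambda$ is bijective exactly when \eqref{bc} is uniquely solvable for every $h$,
and in that case \eqref{krein} holds.

If $\lambda_0\in\rho(A_1)$, then $\dom T=\ker\Gamma_1+\ker(T-\lambda_0)$ and hence
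$\ran\Gamma_1=\ran M(\lambda_0)$. By (ii) and (iii) the first alternative in (iv) is
therefore always true. By (i), the equation
$\varphi=B\gamma(\ov{\lambda_0})^*h+B\ov{M(\lambda_0)}\varphi$ has exactly one solution.
Both summands lie in $\ran\Gamma_0$, so $\varphi$ is the unique solution of \eqref{bc} at
$\lambda_0$. It depends boundedly on $h$, since $B\gamma(\ov{\lambda_0})^*$ is closable and
everywhere defined. Thus $\AB-\lambda_0$ has a bounded inverse on $\cH$.

The operator $B$ is densely defined by (iii), so $B'\subset B^*$ is closable and
$\ov{\lambda_0}\in\rho(A_{[B']})$ by what was just shown. Identity \eqref{green} gives
$A_{[B']}\subset\AB^*$, and equality follows because $\ov{\lambda_0}$ lies in both
resolvent sets.
\end{proof}

\end{document}
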